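\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sa}{\mathrm{sa}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Locally inner automorphisms]{An elementary approach to locally inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
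\subjclass[2020]{Primary 46L40; Secondary 46L10, 47C15}
\keywords{von Neumann algebra, locally inner automorphism, Baire category, diagonal sum}

\begin{abstract}
Sherman proved that an automorphism of a von Neumann algebra with separable predual is inner as soon as it sends each element to a unitary conjugate.  The proofs known to us depend on Popa's construction of singular MASAs or on the recent solution of the generator problem.  We give a short proof from textbook facts, modeled on the uniform boundedness principle.  We also simplify Sherman's two companion results: the nonseparable counterexample is obtained from an explicit permutation group, and the characterization by diagonal sums from one commutator identity.
\end{abstract}

\maketitle

\begin{quote}
\textit{``Simplify, simplify.''} (Henry David Thoreau, \underline{Walden})
\end{quote}

\section{Introduction} \label{S:intro}

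Our subject is a notion introduced by Sherman in \cite{S1}.

\begin{definition}
An automorphism $\theta$ of a unital $C^*$-algebra $\AAA$ is \textbf{locally inner} if $\theta(x)$ is unitarily equivalent to $x$ in $\AAA$, for each $x \in \AAA$.
\end{definition}

The central theorem of \cite{S1} says that in a von Neumann algebra with separable predual, one unitary can then be chosen for all $x$.  Section \ref{S:vn} gives an elementary proof of this, followed by a direct example showing that separability is needed.  Section \ref{S:ds} shortens the proof of the theorem on diagonal sums, so that all three results announced in the abstract of \cite{S1} are reproved in full.  Section \ref{S:comments} credits the sources of our methods and discusses their limits.

We fix some notation.  Throughout, $\AAA$ is a unital $C^*$-algebra and $\M$ is a von Neumann algebra, with unitary group $\U(\M)$ and self-adjoint part $\M_\sa$.  Automorphisms preserve the involution, and $\Ad(u)(x) = uxu^*$.  The von Neumann algebra generated by $x$ is $W^*(x)$, matrix units are $e_{ij}$, and a maximal abelian *-subalgebra is a \textit{MASA}.  Square brackets around a set of vectors indicate its closed linear span.  Given a tracial state $\tau$, we put $\|x\|_2 = \tau(x^*x)^{1/2}$.

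Besides the spectral theorem, polar decomposition, the double commutant theorem, and Baire's theorem, we use the following standard facts (see \cite{T}).  Automorphisms of $\M$ are normal.  The algebra $\M$ is the direct sum of a finite and a properly infinite algebra, and if it is properly infinite, then $\M \cong \B(\ell^2) \overline{\otimes} \M$.  If $\M_*$ is separable, $\M$ is countably generated.  If in addition $\M$ is finite and nonzero, it has a faithful normal tracial state $\tau$, the Hilbert space $L^2(\M,\tau)$ is separable, and the unit ball of $\M$ is closed in $L^2(\M,\tau)$.

\smallskip

We know of two earlier routes to the central theorem.  The original one (\cite[Theorem 2.1]{S1}) treats type I and properly infinite algebras by the single generation theorems of Pearcy (\cite{Pe}) and Wogen (\cite{W}).  For type $\text{II}_1$, where the difficulty lies, it quotes a theorem of Haagerup and St\o rmer on pointwise inner automorphisms (\cite[Proposition 12.5]{HS1}).  That theorem rests in turn on Popa's construction of MASAs which are singular with respect to prescribed automorphisms (\cite[Theorem 4.2]{P2}).

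The second route opened in 2026, with OpenAI's proof that every von Neumann algebra with separable predual is singly-generated (\cite{O}).  Sherman's theorem follows by applying local innerness to a generator.  The deduction takes one line, but the theorem behind it uses Popa's results on free independence in ultrapowers and on irreducible hyperfinite subfactors, a perturbation estimate for long words in free unitaries, and a direct integral reduction.

Both routes work hard to produce a special element on which to test the automorphism.  Our observation is that in a finite algebra no special element is needed.  There are only countably many implementing unitaries up to a small $L^2$ error, so by Baire's theorem one of them serves approximately for an open set of self-adjoint elements.  The one-parameter groups generated by such an open set contain \textit{every} unitary commuting with some finite partition of the identity.  Averaging over these unitaries removes the error.

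\section{Von Neumann algebras} \label{S:vn}

We begin with the finite case, which contains the new argument.

\begin{lemma} \label{T:finite}
Let $\M \neq \{0\}$ be finite with separable predual, and let $\theta \in \Aut(\M)$ send each self-adjoint element to a unitary conjugate.  Then there are a nonzero central projection $z$ and $u \in \U(\M z)$ such that $\theta(x)u = ux$ for all $x \in \M$.
\end{lemma}

\begin{proof}
\textit{Step 1: category.}  Fix a faithful normal tracial state $\tau$ and an $L^2$-dense sequence $\{w_n\}$ in $\U(\M)$.  The sets
$$F_n = \{h \in \M_\sa \mid \|\theta(e^{ith}) w_n e^{-ith} - w_n\|_2 \leq \tfrac12 \text{ for all } t \in \R\}$$
are norm-closed and stable under multiplication by real scalars.  They cover $\M_\sa$: if $\theta(h) = vhv^*$ with $v$ unitary, then $\theta(e^{ith}) v e^{-ith} = v$, so $h \in F_n$ whenever $\|w_n - v\|_2 \leq \frac14$.

By Baire's theorem some $F_n$ has nonempty interior in the Banach space $\M_\sa$; write $w = w_n$.  By the spectral theorem this interior contains an element $h$ whose spectrum is a finite subset of $\Q$.  After rescaling $h$, its spectrum is a finite subset of $2\pi\Z$.  Put $\N = \{h\}' \cap \M$.  Any $v \in \U(\N)$ is $e^{iy}$ for some $y \in \N_\sa$, and for a large integer $m$ we have
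$$h + y/m \in F_n, \qquad e^{im(h + y/m)} = e^{imh}e^{iy} = v.$$
Therefore
\begin{equation} \label{E:uniform}
\|\theta(v) w v^* - w\|_2 \leq \tfrac12, \qquad v \in \U(\N).
\end{equation}

\textit{Step 2: averaging.}  Let $K$ be the closed convex hull in $L^2(\M,\tau)$ of $\{\theta(v) w v^* \mid v \in \U(\N)\}$.  It lies in the unit ball of $\M$, and it misses $0$ by \eqref{E:uniform}, since $\|w\|_2 = 1$.  For $v \in \U(\N)$ the map $c \mapsto \theta(v) c v^*$ preserves both $K$ and the $L^2$ norm, so it fixes the unique element $a \in K$ of least norm.  Thus $\theta(v) a v^* = a$, and hence $v a^*a v^* = a^*a$.  As the unitaries span $\N$,
\begin{equation} \label{E:inter}
\theta(y) a = a y \quad \text{and} \quad y|a| = |a|y, \qquad y \in \N.
\end{equation}

\textit{Step 3: extension.}  The eigenprojections of $h$ sum to $1$, so $b = ap \neq 0$ for one of them, $p$.  Since $p\M p \subseteq \N$, \eqref{E:inter} gives $b = \theta(p)a$, $|b| = |a|p = p|a|$, and
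\begin{equation} \label{E:gram}
b^* \theta(x) b = a^* \theta(pxp) a = a^*a \, pxp = |b| \, x \, |b|, \qquad x \in \M.
\end{equation}
Regard $\M$ as a von Neumann algebra on a Hilbert space $\h$.  By \eqref{E:gram}, the assignment
$$u: x|b|\xi \mapsto \theta(x) b \xi, \qquad x \in \M, \ \xi \in \h,$$
preserves inner products, so it defines a unitary from $[\M |b| \h]$ onto $[\M b \h]$.  Polar decomposition gives $\M |b| = \M b$, so these are the same nonzero subspace.  Being invariant under $\M$ and $\M'$, it is $z\h$ for a central projection $z$.  Set $u = 0$ on $(1-z)\h$.  The formula for $u$ shows that $ux = \theta(x)u$ for $x \in \M$, and that $u$ commutes with $\M'$.  Hence $u \in \M'' = \M$.
\end{proof}

The properly infinite case is covered by a classical result of Wogen (\cite[Theorem 2]{W}).  We include the matrix argument so that nothing is left to citation.

\begin{lemma} \label{T:wogen}
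A properly infinite von Neumann algebra $\M$ with separable predual is singly-generated.
\end{lemma}

\begin{proof}
It suffices to generate $\B(\ell^2) \overline{\otimes} \M$.  Choose a sequence of self-adjoint generators $a_n$ for $\M$, scaled and translated so that $1 \leq a_n \leq 2$.  Let $S$ be the unilateral shift, and put
$$x = (S \otimes 1) \sum_n e_{nn} \otimes a_n.$$
Then $W^*(x)$ contains $|x| = \sum_n e_{nn} \otimes a_n$ and $x|x|^{-1} = S \otimes 1$.  As $S$ generates $\B(\ell^2)$, it contains $\B(\ell^2) \otimes 1$, and so also each $1 \otimes a_n = \sum_j (e_{jn} \otimes 1)|x|(e_{nj} \otimes 1)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.1]{S1}}] \label{T:main}
If $\M$ has separable predual, every locally inner $\theta \in \Aut(\M)$ is inner.
\end{theorem}

\begin{proof}
Since $\theta$ fixes the center pointwise, it restricts to a locally inner automorphism of each central summand.  On the properly infinite summand it agrees with an inner automorphism at a generator (Lemma \ref{T:wogen}), hence everywhere.  So we may assume that $\M$ is finite.

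Take a maximal orthogonal family of nonzero central projections $z_j$ such that $\theta$ is implemented on $\M z_j$ by some $u_j \in \U(\M z_j)$.  If $\sum z_j \neq 1$, Lemma \ref{T:finite} applied to $\M(1 - \sum z_j)$ would enlarge the family.  So $\sum u_j$ is a unitary, and it implements $\theta$.
\end{proof}

\begin{remark} \label{T:sa}
For finite $\M$ we used the hypothesis only on self-adjoint elements.  In this setting the weaker hypothesis is equivalent to pointwise innerness (\cite[Lemma 2.2]{HS2}).  So we have also reproved the Haagerup-St\o rmer theorem for finite algebras, which is the result quoted in \cite{S1}.
\end{remark}

\smallskip

Next we remove the separability assumption.  Sherman's counterexample is the union of a chain of $\aleph_1$ factors, built by transfinite recursion with a crossed product at each limit ordinal.  He later obtained others as ultrapowers of outer, approximately inner automorphisms (\cite[Section 2]{S2}).  We keep his idea of a chain which absorbs every countable set, but a permutation group supplies the whole chain at once.  The prototype is the familiar fact that any permutation of an infinite set acts on the finitary symmetric group by an automorphism which is inner on each finite subset (see for instance \cite[Example 2.8]{DLV}).

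\begin{theorem}[{\cite[Theorem 2.5]{S1}}] \label{T:ex}
Some $\text{II}_1$ factor, acting on a Hilbert space of dimension $\aleph_1$, has an outer automorphism which agrees with an inner automorphism on each countable set.  In particular this automorphism is locally inner.
\end{theorem}

\begin{proof}
Let $\Omega = \omega_1 \times \{0,1\}$, where $\omega_1$ is the set of countable ordinals, and let $s$ be the flip $(\beta, i) \mapsto (\beta, 1-i)$.  For $\alpha < \omega_1$ put $\Omega_\alpha = \{(\beta,i) \mid \beta < \alpha\}$, and let $s_\alpha$ be $s$ on $\Omega_\alpha$ and the identity elsewhere.  The $s_\alpha$ and the transpositions of $\Omega$ generate a group $G$ of cardinality $\aleph_1$, which $s$ normalizes.  Let $G_\alpha$ be the subgroup of elements moving only points of $\Omega_\alpha$.  Every countable subset of $G$ lies in some $G_\alpha$.

If $g \in G$ sends a point $q$ to $r \neq q$, then for any $r' \notin \{q,r\}$ its conjugate by the transposition $(r \; r')$ sends $q$ to $r'$.  So nontrivial conjugacy classes are infinite, and the von Neumann algebra $L(G)$ of the left regular representation $\lambda$ is a $\text{II}_1$ factor.  Let $\theta$ be its automorphism $\lambda_g \mapsto \lambda_{sgs^{-1}}$.

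An element $x \in L(G)$ is determined by its Fourier coefficients $x\delta_1 \in \ell^2(G)$, which have countable support.  An automorphism induced from $G$ simply permutes these coefficients.  So two automorphisms of $G$ which agree on the support of $x$ induce automorphisms of $L(G)$ which agree at $x$.  We use this twice.

First, any countable subset of $L(G)$ is supported in some $G_\alpha$.  There the conjugations by $s$ and $s_\alpha$ agree, so $\theta = \Ad(\lambda_{s_\alpha})$ on that subset.  Second, any unitary $u \in L(G)$ is supported in some $G_\alpha$.  The transposition $t$ of $(\alpha,0)$ and $(\alpha+1,0)$ commutes with $G_\alpha$, so $\lambda_t$ commutes with $u$.  But $sts^{-1} \neq t$, so $\theta(\lambda_t) \neq u \lambda_t u^*$.
\end{proof}

\section{Diagonal sums} \label{S:ds}

For $x,y \in \AAA$, write $x \oplus_d y$ for the element $(\begin{smallmatrix} x & 0 \\ 0 & y \end{smallmatrix})$ of $\Mt(\AAA)$.  The proof of the next theorem in \cite{S1} applies holomorphic functional calculus to $x \oplus_d (x+2)$, then uses a description of the automorphisms of $\Mt(\AAA)$ which fix $0 \oplus_d 1$.  We borrow the test element, but replace both steps by following a single matrix unit.

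\begin{theorem}[{\cite[Theorem 3.3]{S1}}] \label{T:diag}
For $\theta \in \Aut(\AAA)$, these are equivalent:
\begin{enumerate}
\item for all $x, y \in \AAA$, some automorphism of $\Mt(\AAA)$ carries $x \oplus_d y$ to $\theta(x) \oplus_d y$;
\item $\theta$ is locally inner.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta(x) = uxu^*$ with $u$ unitary, then $\Ad(u \oplus_d 1)$ does what (1) asks.

Conversely, assume (1) and take $x \in \AAA$, scaled so that $\|x\| < 1$.  Let $\gamma \in \Aut(\Mt(\AAA))$ carry $X = x \oplus_d (x+2)$ to $Y = \theta(x) \oplus_d (x+2)$.  The matrix unit $e = (\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix})$ satisfies $eX - Xe = 2e$ and $ee^* + e^*e = 1$, so $v = \gamma(e)$ satisfies
\begin{equation} \label{E:rel}
vY - Yv = 2v, \qquad vv^* + v^*v = 1.
\end{equation}
With $d_1 = \theta(x)$ and $d_2 = x$, the entries of the first equation read
$$v_{ij} d_j - d_i v_{ij} = 2(1 + i - j) v_{ij}, \qquad i,j \in \{1,2\}.$$
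The left side has norm at most $2\|x\| \|v_{ij}\|$, which forces $v_{ij} = 0$ for $i \geq j$.  The remaining entry satisfies $v_{12} x = \theta(x) v_{12}$, and it is unitary by the second equation of \eqref{E:rel}.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.5]{S1}}]
The automorphism orbit of $x \oplus_d y$ depends only on the automorphism orbits of $x$ and $y$, for all $x,y \in \AAA$, exactly when every automorphism of $\AAA$ is locally inner.
\end{corollary}

\begin{proof}
The condition on orbits gives (1) of Theorem \ref{T:diag} for every $\theta$.  Conversely, if all automorphisms are locally inner, then automorphism orbits in $\AAA$ are unitary orbits, and $uxu^* \oplus_d vyv^* = \Ad(u \oplus_d v)(x \oplus_d y)$ for unitaries $u,v$.
\end{proof}

\section{Comments and a problem} \label{S:comments}

\subsection{Sources of the method}

To our knowledge the new ingredient in Lemma \ref{T:finite} is Step 1, whose pattern is that of the Banach-Steinhaus theorem.  Baire's theorem also appears in \cite{O} and \cite{TX}, where it serves to produce special elements.  The closest argument we know is Isono's, in his work on pointwise inner automorphisms of type $\text{III}_1$ factors (\cite[Lemmas 3.1 and 3.2]{I}).  He uses measurable selection to find two states whose implementing unitaries are close, and then averages; his proof goes on to use singular MASAs.

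The other ingredients are standard.  Step 2 is the least-norm argument familiar from Christensen's perturbation theory (\cite{Ch}), and averaging over the commutant of a finite partition is basic to Popa's constructions of MASAs (\cite{P1,P2}).  St\o rmer (\cite{St}) gave an innerness criterion resembling \eqref{E:uniform}, with the operator norm and the relative commutant of a type I subfactor.  Step 3 is the uniqueness argument for minimal Stinespring dilations, used here to recover the known principle that innerness spreads from a corner to its central support (cf.\ \cite[Section 1.5]{C}).  The maximality argument in Theorem \ref{T:main} is as in Kallman's decomposition of an automorphism (\cite{K}).

\subsection{Separable $C^*$-algebras}

Sherman asked whether Theorem \ref{T:main} has an analogue for norm-separable $C^*$-algebras (\cite[Section 4.1]{S1}).  Tian and Xu have recently shown that such an algebra contains an element fixed by no automorphism except the identity (\cite[Theorem 4.5]{TX}).  Applying local innerness to that element gives a positive answer.  This does not yield Theorem \ref{T:main}, since an infinite-dimensional von Neumann algebra is never norm-separable.

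\subsection{Self-adjoint test elements}

In the properly infinite case we tested $\theta$ on an element which is not self-adjoint.  Steps 1 and 2 rely on a trace, so our method does not decide whether Remark \ref{T:sa} has a type III counterpart.

\begin{problem}
Let $\M$ be of type III with separable predual.  If $\theta \in \Aut(\M)$ sends each self-adjoint element to a unitary conjugate, is $\theta$ inner?
\end{problem}

\end{document}
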